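\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Color Refinement on Minor-Free Graphs\\ Beyond the Best Split Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color refinement computes the coarsest equitable partition of a graph. The bound of $O((n+m)\log n)$ for this task dates from 1982, and it is optimal for algorithms that pay for every edge involved in a split [Berkholz, Bonsma, Grohe, ESA 2013].

We break this bound on planar graphs and, more generally, on all graphs that exclude a fixed minor, with no restriction on the degrees. Our algorithm is always correct and has expected running time $O(n(\log\log n)^2)$.

No design of the worklist achieves this. We give colored cycles on which even the optimal order of splits costs $\Omega(n\log n)$.
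\end{abstract}

\section{Introduction}

Color refinement, or the 1-dimensional Weisfeiler--Leman algorithm, separates vertices that have different numbers of neighbors in some color class, until no such vertices remain. It is the inner loop of practical isomorphism solvers~\cite{MP}. It also underlies graph kernels~\cite{SSLMB} and a method for shrinking linear programs~\cite{GKMS}.

Cardon and Crochemore~\cite{CC}, and later Paige and Tarjan~\cite{PT}, implemented it in time $O((n+m)\log n)$, using Hopcroft's idea of skipping the largest part of a split class~\cite{Hop}. Berkholz, Bonsma and Grohe~\cite{BBG} asked whether linear time is possible. They proved that it is not for algorithms that perform a sequence of splits and inspect the edges involved in each. Anders, Schweitzer and Wetzels~\cite{ASW} then compared the algorithms within this model. They showed that every online rule for ordering the splits loses a logarithmic factor on some graphs, and that the best order is hard to approximate.

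These results leave open what can be gained by leaving the model. There is a precedent for transition systems with a single deterministic action. For these, Paige, Tarjan and Bonic~\cite{PTB} achieve linear time, although Hopcroft's algorithm needs $\Omega(n\log n)$~\cite{CRS}. Groote, Martens and de Vink~\cite{GMV} show that adding this technique to partition refinement does not help once there are two actions. For planar graphs, isomorphism can be decided in linear time~\cite{HW}, but such an algorithm does not yield the coarsest equitable partition, which can be far coarser than the orbit partition. To our knowledge, no bound below $O(n\log n)$ has been published for color refinement on planar graphs.

\medskip
\textbf{Contribution.} We show that for every fixed graph $H$, color refinement on $H$-minor-free graphs takes expected time $O(n(\log\log n)^2)$ (Theorem~\ref{thm:main}). This covers planar graphs, graphs of bounded genus and graphs of bounded treewidth. We also show that every order of splits costs $\Omega(n\log n)$ on certain cycles (Theorem~\ref{thm:cycle}). So on minor-free graphs the algorithm can beat even the offline optimum of~\cite{ASW} by an almost logarithmic factor.

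The algorithm cuts the graph into nested clusters of sizes $2,4,\dots,\log n$ and treats all clusters that currently look alike as a single object. The clusters ignore the symmetries of the graph, so at first sight there is no reason for many of them to look alike. The reason comes from color refinement itself. Within $O(s)$ rounds, each vertex of a cluster of size $s$ learns the colors in the cluster, up to $O(s\log\log n)$ bits. A cluster can therefore be unusual only if it changed recently or if its color classes have little room left to split. Vertices of high degree obstruct this argument, and we handle them by a separate schedule.

Several ingredients are classical. Sharing equal blocks at all scales is the idea of Gosper's algorithm for cellular automata~\cite{Gos} and of the naming technique of Karp, Miller and Rosenberg~\cite{KMR}. Multilevel clustering goes back to Frederickson~\cite{Fre}. We use rounds as in~\cite{CC} and Hopcroft's rule throughout. What is new is a way to refine the shared representation directly, together with its amortized analysis.

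We do not reach linear time, and we do not improve the bound for arbitrary graphs. Both questions remain open.

\section{Color Refinement}

Graphs are simple and undirected, logarithms are binary, and we use a word RAM with words of $\Theta(\log n)$ bits. For a set $K$ of vertices, $N[K]$ consists of $K$ and all its neighbors. A partition is \emph{equitable} if any two vertices of one class have equally many neighbors in every class. The \emph{stable partition} of a colored graph is the coarsest equitable partition that refines the coloring.

Fix $r\ge4$. Until Section~\ref{sec:cycle}, $G$ is a $K_r$-minor-free graph with $n\ge16$ vertices and colors from $\{1,\dots,n\}$. Isolated vertices can be set aside, so we assume there are none. By a theorem of Mader~\cite{Mad}, there is a constant $d$ such that every $K_r$-minor-free graph has a vertex of degree at most $d$. Hidden constants may depend on $r$.

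\subsection{Darts, Hubs and Regions}

We replace each edge $uv$ by a path $u,(u,v),(v,u),v$. The new elements are called \emph{darts} and receive a new color. The dart $(u,v)$ is a dart \emph{at} $u$, and $u$ is its \emph{tail}. Vertices and darts together are the \emph{nodes} of a graph $G^*$, which is $K_r$-minor-free and has size $O(n)$.

An equitable partition of $G$ extends to $G^*$ if we color $(u,v)$ by the classes of $u$ and $v$. Conversely, in an equitable partition of $G^*$ that separates darts from vertices, the class of $(u,v)$ determines those of $u$ and $v$, so the restriction to $G$ is equitable. Hence it suffices to compute the stable partition of $G^*$.

Let $h=\lceil\log\log n\rceil$. A vertex of degree greater than $2^h$ is a \emph{hub}. The set $Z$ of hubs has size $O(n/\log n)$, and all neighbors of a hub are darts. We refine the initial coloring so that it separates $Z$ from the set $U$ of the remaining nodes. A \emph{region} is a connected component of $G^*[U]$. The \emph{volume} of a set of nodes is the sum of their degrees.

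\subsection{Steps and Phases}

We will simulate the schedule in Algorithm~\ref{alg}. Every class has a \emph{name}. When a class is split, one largest part keeps the name. The other parts get fresh names, and their nodes are \emph{renamed}. A renaming at least halves the class of a node, so each node is renamed $O(\log n)$ times.

\begin{algorithm}[t]
\caption{Color refinement with delayed hubs.}\label{alg}
\Repeat{the outer step splits nothing}{
  \Repeat{the inner step splits nothing}{
    \emph{inner step:} simultaneously split all classes in $U$ by the multiset of names of the neighbors\;
  }
  \emph{outer step:} split all classes in $Z$ in the same way\;
}
\end{algorithm}

The algorithm ends with the stable partition. One pass through its outer loop is a \emph{phase}. The classes of $U$ after the inner steps of a phase are the \emph{settled classes} of that phase. They form the coarsest refinement of the initial coloring of $U$ in which the nodes of a class have equally many neighbors in each class of $U$ and in each current class of hubs. Their restriction to a union of regions can be computed from these regions and the names of the adjacent hubs alone.

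A region \emph{sees} the names of its adjacent hubs. Two nodes of one settled class lie in regions that see the same names, because a path from one of them to a hub can be copied, class by class, from the other.

\subsection{Fingerprints}\label{sec:finger}

Each name $a$ is given a uniformly random value $\lambda(a)$ in a prime field of size $n^{\Theta(1)}$. To compare two multisets, we will compare two polynomials of bounded degree in these values. Ties are broken without looking at the values. The error-free run is thus a fixed run with $n^{O(1)}$ comparisons. For a large enough field, all of them are correct with probability $1-O(1/n)$~\cite{Sch}. We assume this until the end of Section~\ref{sec:all}, where we remove the possibility of error.

\section{Cluster Hierarchies}\label{sec:clusters}

This section describes the static structure on which the algorithm operates.

\medskip
\textbf{Sparse minors.} The following fact is well known, see for example~\cite{Gaj}.

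\begin{lemma}\label{lem:sparse}
Let $F$ be a $K_r$-minor-free graph with vertex set $A\mathbin{\dot\cup}B$, where $A$ is independent. Then at most $d|B|$ vertices of $A$ have more than $d+1$ neighbors, and the vertices of $A$ have $O(|B|)$ distinct nonempty neighborhoods.
\end{lemma}
\begin{proof}
Start with the edgeless graph $F'$ on $B$ and go through $A$. If the current vertex has two neighbors that are not adjacent in $F'$, add an edge between them. As $F'$ is a minor of $F$, at most $d|B|$ vertices add an edge. The neighborhood of every other vertex is a clique of $F'$. Since $F'$ is $d$-degenerate, it has at most $2^d|B|$ nonempty cliques, each of size at most $d+1$.
\end{proof}

\textbf{Clusters.} Let $W$ be a union of regions and let $M$ be its volume. Let $z=z(W)$ be the number of hubs adjacent to $W$ plus the number of regions in $W$ that are adjacent to a hub. We build nested partitions of $N[W]$ at levels $0,\dots,h$. Level $0$ consists of singletons. While building level $j\ge1$, we call a part \emph{small} if it is not a hub and has volume at most $2^j$. Starting from level $j-1$, we apply two rules.
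\begin{enumerate}
\item[(i)] As long as possible, merge two adjacent small parts.
\item[(ii)] Then, as long as possible, merge two small parts that have the same set of adjacent parts, provided that this set contains a part other than a hub.
\end{enumerate}
After (i) the small parts are pairwise non-adjacent, so (ii) does not change their neighborhoods. With union-find and hashing, each level takes expected time $O(Mh)$.

A part with at least two nodes is a \emph{cluster}. A cluster of level $j$ has volume at most $2^{j+1}$, and its \emph{children} are the parts of level $j-1$ that it contains. We add a \emph{root} at level $h+1$ whose children are all parts of level $h$. A \emph{link} of level $j$ is an ordered pair $(A,B)$ of adjacent parts of level $j$. Let $m_j$ be the number of these links.

\begin{lemma}\label{lem:hier}
Let $j\le h$. Then $m_j=O(M/2^j+z)$. Moreover, for every cluster $K$ of level $j$, the set $N[K]\cap W$ is contained in a connected set $\widehat K\subseteq W$ of $O(2^j)$ nodes.
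\end{lemma}
\begin{proof}
Both rules preserve the following invariant: if two parts are adjacent, then each component of one is adjacent to each component of the other. In particular, rule (i) produces connected parts. A disconnected cluster $K$ was therefore last enlarged by rule (ii), so it is adjacent to a part $B\subseteq W$. Then $K\cup B$ is connected and has $O(2^j)$ nodes. Adding the neighbors of $K$ in $W$ to $K\cup B$, or to $K$ if it is connected, gives $\widehat K$.

Choosing one component of each part shows that the adjacency graph of the parts is a minor of $G^*$. It suffices to count its non-isolated vertices, and we may assume $j\ge1$. At most $M/2^j+z$ parts are not small. The small parts that have a neighbor in $W$ are independent and have distinct neighborhoods, so there are $O(M/2^j+z)$ of them by Lemma~\ref{lem:sparse}. Every other small part is a region, and at most $z$ of those are not isolated.
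\end{proof}

\textbf{Words.} In a link $(A,B)$, we call $A$ the \emph{sender} and $B$ the \emph{receiver}. The nodes of $A$ adjacent to $B$ are the \emph{sources}. A link whose receiver is a singleton is a \emph{fan}. The \emph{ports} of a part are its outgoing and incoming links. The \emph{slots} of a cluster, or of the root, are the ports of its children. A slot either joins two children or lies in exactly one port of the cluster.

Order the nodes so that every part of every level is an interval, and order the links of each level lexicographically. Every link carries a \emph{word}. If the sender is a singleton, the word is its name. Otherwise the word is the list of the words of the sender's slots that lie in this port, tagged with the level and with the kind of the receiver (cluster, singleton in $W$, or hub).

\medskip
\textbf{States.} To describe the \emph{shape} of a cluster $K$, list the nodes of $N[K]$ in order and record
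\begin{itemize}
\item which of them lie in $K$, which are hubs, and the edges with an end in $K$,
\item for each of them, the last level at which it is a singleton, and
\item for each two consecutive ones, the first level at which they share a part.
\end{itemize}
There are $2^{O(2^jh)}$ shapes at level $j$. The \emph{state} of $K$ is its shape together with the current names of the nodes of $N[K]$. It determines the states of the children and the words of all ports and slots. It also determines the names that the nodes of $K$ receive in the next inner step.

A \emph{family} is a maximal set of clusters of one level with the same state. The root is a family of its own. Nodes with equal names have always had equal names. Hence families only ever split, and so do the sets of links that carry the same word.

\section{Running Time on Minor-Free Graphs}

In this section we prove our main result.

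\begin{theorem}\label{thm:main}
For every fixed graph $H$ there is a randomized algorithm that computes the stable partition of a colored $H$-minor-free graph on $n$ vertices. It never errs, and its expected running time is $O(n(\log\log n)^2)$.
\end{theorem}

The proof allows arbitrary colors on the darts. The theorem therefore extends to edge-colored graphs, and to directed graphs when both in- and out-neighbors are counted.

Most of the work goes into the next lemma. Given a set $W\subseteq U$ and a phase, the \emph{report} for a hub is the sum of $\lambda(a)$ over its darts in $W$ whose name $a$ was created in that phase. Hubs without such darts get no report.

\begin{lemma}\label{lem:engine}
Let $W$ be a union of regions that is also a union of settled classes of some phase. Let $M$ be its volume and $z=z(W)$.
\begin{enumerate}
\item[(a)] Starting in this phase, and being told which adjacent hubs are renamed, we can maintain the settled classes of $W$ and produce the reports of all phases in total expected time $O(Mh^2+zh\log n)$. All names of $W$ count as created in the starting phase.
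\item[(b)] The settled classes of $W$ in this one phase can be computed in expected time $O(Mh^2)$.
\end{enumerate}
\end{lemma}

For (b), we add the name of each hub to the color of its darts, delete the hubs, and run the procedure for (a) with $z=0$. We describe that procedure in Section~\ref{sec:ds} and analyze it in Section~\ref{sec:count}. Section~\ref{sec:all} derives the theorem.

\subsection{Refining Families}\label{sec:ds}

We start from the initial coloring of $W$ and the current names of the hubs. From there we follow Algorithm~\ref{alg} on $W$. Its steps, inner and outer, are numbered $1,2,\dots$. Phases in which no adjacent hub has a new name require no work.

We store the following \emph{records}.
\begin{itemize}
\item The record of a name used in $W$ holds the size of its class. Names of hubs have records as well.
\item The record of a word that is a list holds the number of links carrying it and a pointer to each entry.
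\item The record of a family holds its number of members and tables for its shape. It has a pointer for each child (to a family or a name) and for each port and slot (to a word or a name).
\end{itemize}
Each pointer has a back pointer. The back pointers of a record are kept in separate lists according to their role and to the kind of receiver involved. Individual clusters are not stored. The name of a node is found by descending from the root.

When a family splits, one group keeps the record and the others get copies. The same holds for the links that carry a word, and here we insist that a largest group keeps the record. The links in the other groups are \emph{moved}. A link whose sender is a singleton is moved when the sender is renamed.

An \emph{item} is a family record together with one of its slots. A link is \emph{hit} in step $t$ if
\begin{enumerate}
\item[(H1)] it is moved in step $t$, or
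\item[(H2)] it is a fan with receiver in $W$, and one of its sources is renamed in step $t$, or
\item[(H3)] it is a fan into a hub, step $t$ is the last inner step of a phase, and one of its sources has a name created in this phase.
\end{enumerate}
Consider an item at the end of step $t$. The corresponding links of the members of its family are either all hit or none of them is. In the first case we say that the item is hit.

\begin{lemma}\label{lem:impl}
Apart from a term $O(Mh^2+zh\log n)$, the expected time for all steps and reports is linear in the number of hits on items.
\end{lemma}
\begin{proof}
The hierarchy and the initial records are built in expected time $O(Mh^2)$. A record never loses all its members, and different records of one level have disjoint members. So all records ever created have total size $O(Mh)$, which pays for all copying. There are $O(M+z\log n)$ steps that require work, so we can also afford $O(h)$ extra time in each. A step has three stages.

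\medskip
\emph{Naming.} In an outer step we are told the renamed hubs, which are children of the root. Now consider an inner step $t$. For $t\ge2$, the nodes of a class have equal multisets of neighbor names with respect to the names before step $t-1$. Only one part of each class kept its name in step $t-1$. It therefore suffices to split by
\[
\Delta(x)=\sum\lambda(\text{name of }y),
\]
where $y$ ranges over the neighbors of $x$ renamed in step $t-1$. For $t=1$ we sum over all neighbors, at a one-time cost of $O(Mh)$.

Starting at the new names, we follow back pointers through the words of fans with receiver in $W$, level by level, and add up the values. From these words and names we go to the items whose slot has a singleton child in $W$ as its receiver. This gives $\Delta$ for all pairs (family, singleton child) that have a renamed neighbor. All other pairs have $\Delta=0$.

Each pointer from a slot that we follow belongs to an item with a hit of type (H2) in step $t-1$. For a pointer from a word to one of its entries, choose a family that sends this word. The entry is the word of one of its slots, and this item is hit. Different entries of words give different items.

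Within each class, we group the pairs by $\Delta$ and get the size of each group by adding the sizes of the families. The size of the group with $\Delta=0$ follows by subtraction. If that group does not keep the name, we list it using the back pointers of the name. This is paid for, because every renamed pair has a moved outgoing slot.

\medskip
\emph{Upward pass.} The new names inside a cluster depend only on its old state. So all members of an old family send the same new words. We find the moved outgoing slots of the old families, by increasing level. All outgoing slots of a renamed singleton child are moved.

Suppose that we know the moved outgoing slots of the families of level $j$. Call an outgoing port of such a family \emph{touched} if it contains a moved slot. Its new word arises from the old one by replacing the corresponding entries. We group the touched ports by their old word and their set of replacements. This takes expected linear time if we split the groups by one replacement at a time. The untouched ports with the same old word form one more group.

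As before, we compute the sizes of the groups, let a largest one keep the record, and list the untouched group only if it is moved. For each moved port of a family, we follow the back pointers to all families that have it as a child. This gives the moved outgoing slots at level $j+1$. Every touched port and every moved port accounts for at least one item with a hit of type (H1).

\medskip
\emph{Downward pass.} We now split the families, from the root downwards. Suppose that the families of level $j$ have been split and their ports point to the new words. We list their moved slots whose receiver is a child. There are three kinds.
\begin{itemize}
\item Moved slots between two children are known from the upward pass. Copies of a record inherit this list.
\item If an incoming port carries a new name, all its slots are moved. We find these ports from the new names.
\item If an incoming port carries a list, its moved slots are the replaced entries of that list. We find these ports from the records of the touched groups.
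\end{itemize}
In each case we visit only items with a hit of type (H1), and we update their pointers.

For each pair (family, cluster child), we have now collected the changes to the incoming ports of the child. Two clusters of one old family have the same new state exactly if these changes agree. So we split each family of level $j-1$ by grouping the pairs that point to it. The pairs without changes keep the record. If there are none, an arbitrary group keeps it. We apply the changes and adjust the sizes using the sizes of the parent families.

\medskip
Finally, the reports are computed like $\Delta$. We start from the names created in the phase and use the fans into hubs. This is paid for by the hits of type (H3).
\end{proof}

\subsection{Counting the Hits}\label{sec:count}

The key fact is that few families can meet one color class, unless they were created recently.

\begin{lemma}\label{lem:few}
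For $1\le j\le h$ there are numbers $T_j=O(2^j)$ and $B_j=2^{O(2^jh)}$ with the following property. Call a family record of level $j$, and its items, \emph{old} at step $t$ if the record existed at the end of step $t-T_j$. Let $Y\subseteq W$ be a class at the end of step $t$. Then at most $B_j$ old items of level-$j$ families have a member $K$ with $N[K]\cap Y\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $y\in N[K]\cap Y$. Take a spanning tree of $\widehat K$ rooted at $y$, and attach the hubs adjacent to $K$ as leaves. The tree contains $N[K]$ and has $O(2^j)$ nodes. Let $T_j$ be twice the bound on its size.

One of any two consecutive steps is an inner step. So the name of a node $x\in W$ after step $t'$ determines the multiset of the names that its neighbors had after step $t'-2$. This multiset has at most $2^h$ elements. Walking down the tree, we see that the names of all its nodes after step $t-T_j$ are determined by $Y$, the rooted tree, and one of at most $2^h$ choices for each edge.

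We also specify the shape of $K$ and the positions of the nodes of $N[K]$ in the tree. In total, there are $2^{O(2^jh)}$ possibilities for the state of $K$ after step $t-T_j$. An old record had all its present members at that time, and different old records had different states. Each record has $O(2^j)$ items.
\end{proof}

A fan has many sources, and they might be renamed at different times. The next two lemmas show that the renamings are largely synchronized. The first one is the reason for introducing darts.

\begin{lemma}\label{lem:share}
Consider a fan with $k$ sources whose receiver is a vertex $v\in W$. If a source is renamed into a class of size at most $b$, then sources are renamed in only $O(\log b+kh)$ later steps.
\end{lemma}
\begin{proof}
In this proof we number the inner steps only. Let $C_i$ be the class of $v$ after the $i$-th of them. The sources are darts at $v$. For a source $e$, let $X_i(e)$ be its class, and let $a_i(e)$ be the number of darts at $v$ in this class.

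Each vertex of $C_{i+1}$ has $a_i(e)$ darts in $X_i(e)$, and no dart has two tails. Therefore
\[
|X_i(e)|\ge|C_{i+1}|\,a_i(e).
\]
Let $i\ge3$. Every dart of $X_{i-1}(e)$ has its tail in $C_{i-2}$. Each vertex of $C_{i-2}$ has exactly $a_{i-3}(e)$ darts in $X_{i-3}(e)\supseteq X_{i-1}(e)$. Therefore
\[
|X_{i-1}(e)|\le|C_{i-2}|\,a_{i-3}(e).
\]
The quantity $\Psi_i=\log|C_{i+1}|+\sum_e\log a_i(e)$ is nonnegative, and none of its terms ever increases. If $e$ is renamed in the $i$-th inner step, then $|X_i(e)|\le|X_{i-1}(e)|/2$, and the two inequalities give $\Psi_i\le\Psi_{i-3}-1$. At the step in the hypothesis, the first inequality gives $\Psi_i\le\log b+kh$.
\end{proof}

The second lemma is the reason for delaying the hubs.

\begin{lemma}\label{lem:ratio}
Consider a fan of level $j$ into a hub. If a source lies in a settled class of size at most $b$, then sources are renamed in only $O(\log b+2^jh)$ later phases.
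\end{lemma}
\begin{proof}
Let $A$ be the sender and $x_0$ the source in the hypothesis. Take a spanning tree of $\widehat A$ rooted at $x_0$, where $\widehat A=A$ if $A$ is a singleton. Let $s(x)$ be the size of the settled class of $x$. For adjacent $x,y\in W$, let $a(x,y)$ be the number of neighbors of $x$ in the settled class of $y$. Counting edges gives
\[
s(x)\,a(x,y)=s(y)\,a(y,x).
\]
None of these four numbers increases from one phase to the next. So the decrease of $\log s(y)$ is at most the decrease of $\log s(x)+\log a(x,y)$. Let
\[
\Psi=\log s(x_0)+\sum\log a(x,y),
\]
where the sum is over the tree edges from a parent $x$ to a child $y$. By induction along the tree, $\Psi$ decreases at least as much as $\log s(y)$, for every node $y$ of the tree. It thus decreases by at least $1$ in each phase in which a source is renamed. It starts at no more than $\log b+O(2^jh)$ and stays nonnegative.
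\end{proof}

\begin{lemma}\label{lem:hits}
For $j\le h$, the items of the families of level $j$ are hit $O((2^jm_{j-1}+M)h)$ times. The items of the root are hit $O((m_h\log n+M)h)$ times.
\end{lemma}
\begin{proof}
Let $j\le h$. A link is a slot of at most two clusters, so at most $2m_{j-1}$ items are ever created. Each is hit at most $T_j$ times before it becomes old. This gives $O(2^jm_{j-1})$ hits.

To each hit on an old item we assign a \emph{witness set} $X$. In each of the cases below, two properties hold. First, Lemma~\ref{lem:few} shows that at most $B_j$ hits of one step have the same witness set. (The sources of a slot of $K$ lie in $N[K]$.) Second, each node or link lies in $O(\log n)$ witness sets over all steps, so the sizes of these sets add up to $O(M\log n)$.

Put $b=B_j\log n$, so that $\log b=O(2^jh)$. The hits with $|X|\ge b$ number at most $\sum_X|X|/\log n=O(M)$. We call the other hits \emph{late}, and we bound them separately for each individual link.

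\medskip
\emph{Case 1: the link is moved and its sender is a cluster.} Let $X$ be the set of links that carry its new word. The first sources of these links all lie in one class. Each move at least halves this set, so a link has $O(\log b)$ late hits of this kind.

\emph{Case 2: the link is moved and its sender is a node of $W$, or (H2) holds for a source in $W$.} Let $X$ be the new class of the first renamed source. If the link has at most two sources, it has $O(\log b)$ late hits. Otherwise it is a fan into a vertex. If it has $k$ sources, it has $O(\log b+kh)$ late hits by Lemma~\ref{lem:share}. The numbers $k$ add up to at most $M$ over the fans of one level.

\emph{Case 3: the sender is a hub $u$ that is renamed.} Let $y$ be the first dart at $u$ in the receiver, and note that $y$ lies in the cluster to which the slot belongs. Let $X$ consist of the darts in the class of $y$ whose tail has the same new name as $u$. The set $X$ is a union of settled classes in the next phase. After the next outer step, every hub in the class of $u$ therefore has a dart in $X$, and this class has size at most $|X|$. So the link has $O(\log b)$ late hits.

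\emph{Case 4: (H3) holds.} Let $X$ be the class of the first source whose name was created in this phase. The link has $O(\log b+2^jh)$ late hits by Lemma~\ref{lem:ratio}.

\medskip
In total there are $O(2^jh\,m_{j-1}+Mh)$ late hits. For the root, we apply the bounds for individual links to all hits. Every witness set has size $O(n)$, so they hold with $\log b=O(\log n)$. As $2^h<2\log n$, the claim follows.
\end{proof}

By Lemma~\ref{lem:hier}, the total number of hits is of the order
\[
h\sum_{j=1}^{h+1}\Bigl(2^j\bigl(M/2^{j}+z\bigr)+M\Bigr)=O(Mh^2+zh\log n).
\]
Together with Lemma~\ref{lem:impl}, this proves Lemma~\ref{lem:engine}.

\subsection{A Fast Algorithm for Every Minor-Free Graph}\label{sec:all}

We cannot simply apply Lemma~\ref{lem:engine}(a) to $U$, because a linear number of regions may be adjacent to hubs. However, most regions see only a few names, and their classes have a direct description.

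Call a region \emph{simple} in a phase if it sees at most $d+1$ names, and \emph{complex} otherwise. The number of names it sees never decreases. Every region is \emph{due} in the first phase. It is due in a later phase if it was simple in the previous one and now sees more names. So each region is due at most $d+2$ times.

In each phase, we hand the union of the due complex regions to a new instance of Lemma~\ref{lem:engine}(a), which keeps them from then on. To the union of the due simple regions we apply Lemma~\ref{lem:engine}(b). This gives each of their nodes $x$ a fresh name $\rho(x)$, which it keeps until its region is due again. The \emph{label} of a node $x$ in a simple region is the pair $(\rho(x),S)$, where $S$ is the set of names that the region currently sees.

\begin{lemma}\label{lem:label}
Each set handed to Lemma~\ref{lem:engine} is a union of settled classes. In every phase, two nodes of simple regions lie in the same settled class if and only if they have the same label.
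\end{lemma}
\begin{proof}
Nodes of one settled class lie in regions that see the same names, now and in all earlier phases. These regions are due in the same phases, and they are either both simple or both complex. This proves the first claim. The nodes also shared a settled class when they were last due, so they have the same label.

For the converse, consider the simple regions that were last due in a given phase. Such a region sees as many names now as it did then. Hence its hubs that shared a name then still share a name. The current name of each of its hubs is thus determined by the name the hub had then and by $S$. Since $\rho$ was a partition into settled classes, nodes with equal labels have equally many neighbors with each label, and equally many hub neighbors with each current name. The labels also refine the initial coloring. So nodes with equal labels lie in one settled class.
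\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r\ge4$ with $r\ge|V(H)|$. We have described the inner steps. It remains to carry out the outer steps and to add up the costs.

\medskip
\emph{Outer steps.} A dart in a complex region is \emph{reported} in a phase if its name was created in this phase. A dart in a simple region is reported if the region is due or sees a name created in the previous outer step. Being reported is constant on settled classes. Each settled class of the previous phase contains at most one settled class of unreported darts. To split the hubs, it therefore suffices to compare the multisets of classes of their reported darts.

A reported dart with name $a$ in a complex region contributes $\lambda(a)$ to its hub. A reported dart with label $(\rho,S)$ contributes $\lambda(\rho)\prod_{a\in S}\lambda(a)$. By Lemma~\ref{lem:label}, two darts contribute the same monomial exactly if they lie in the same settled class. We split the classes of hubs by the sums of these contributions. This takes time linear in the number of hubs that receive a contribution or are renamed.

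\medskip
\emph{Complex regions.} Contract each region to a vertex. By Lemma~\ref{lem:sparse}, at most $d|Z|$ regions ever become complex. By sparsity, they have $O(|Z|)$ adjacencies to hubs. So the values $z(W)$ of all instances add up to $O(|Z|)=O(n/\log n)$. Their volumes add up to $O(n)$. All instances together take expected time $O(nh^2)$.

\medskip
\emph{Simple regions.} The calls to Lemma~\ref{lem:engine}(b) have total volume $O(n)$ and take expected time $O(nh^2)$. To compute the contributions, we put regions with the same nonempty set of adjacent hubs into one \emph{bag}. By Lemma~\ref{lem:sparse} there are $O(|Z|)$ bags. Choosing one region from each shows that there are $O(|Z|)$ adjacencies between bags and hubs.

Whenever the regions of a bag are due and simple, we store for each of its hubs the sum of $\lambda(\rho(y))$ over the darts $y$ of the bag at this hub. Suppose that some hub of a simple bag is renamed. In time linear in the number of hubs of the bag, we recompute $S$, see whether its regions are due, and obtain all its contributions.

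In the last phase in which a bag is simple, its hubs lie in at most $d+1$ classes. Choose one of its hubs from each class. Whenever a hub of the bag was renamed before that phase, so was a chosen one. Each bag is thus examined in $O(\log n)$ phases, and the total cost is $O(|Z|\log n)=O(n)$. The same bound covers telling the bags and instances about renamed hubs.

At the end we read off the names and labels of all nodes in time $O(nh)$.

\medskip
\emph{Errors.} Consider now a run in which fingerprints may collide. Suppose that the current classes are unions of stable classes. Then each quantity by which we separate nodes is constant on stable classes. This applies to the sums over neighbors, to the set of names seen, and to being due. By induction, the output refines the initial coloring and is at least as coarse as the stable partition. If it is equitable, it is the stable partition. We test this in linear time by bucket sorting. We restart if the test fails or if the run exceeds a suitable constant times $nh^2$ operations. By Section~\ref{sec:finger} and Markov's inequality, the expected number of runs is constant.
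\end{proof}

\section{A Slow Cycle for Every Split Order}\label{sec:cycle}

Complementing Theorem~\ref{thm:main}, we show that it cannot be obtained by ordering the splits well. In the model of~\cite{ASW,BBG}, an \emph{operation} selects two unions of classes $X$ and $C$. It splits the classes in $X$ by the number of neighbors in $C$ or, in the stronger version of~\cite{BBG}, by the numbers of neighbors in the individual classes of $C$. Its cost is the number of edges between $X$ and $C$. The following example is an undirected version of the Fibonacci automata of Castiglione, Restivo and Sciortino~\cite{CRS}.

\begin{theorem}\label{thm:cycle}
For every large Fibonacci number $n$ there is a $2$-colored cycle on $n$ vertices on which every sequence of operations that reaches the stable partition has cost $\Omega(n\log n)$.
\end{theorem}
\begin{proof}
Let $a$ be the Fibonacci number preceding $n$. On the vertex set $\mathbb Z_n$, join $x$ to $x\pm a$. This is a cycle, since $a$ and $n$ are coprime. Color $0,\dots,a-1$ red and the other vertices blue. We may assume that every operation splits some class.

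Call $x$ a \emph{cut} if $x-1$ and $x$ lie in different classes. The initial cuts are $0$ and $a$. An operation can turn $x$ into a cut only if $x-a$ or $x+a$ already is one. So after $t$ operations all cuts lie in $\{ia: -t\le i\le t+1\}$.

The partial quotients of $a/n$ are at most $2$. By the standard estimates for continued fractions, $ia$ has distance at least $n/(4i)$ from every multiple of $n$, for $0<i<n$. Hence any two cuts are at distance at least $n/(8t+4)$ in $\mathbb Z_n$, and every class has at least this many vertices. The $t$-th operation produces a class in $X$ all of whose vertices have a neighbor in $C$. It therefore costs at least $n/(16t+8)$.

If two vertices lie in one stable class, we can walk around the cycle from both while keeping the classes equal. This gives a color-preserving automorphism that maps one to the other. No nontrivial rotation preserves the red vertices, so the stable classes have size at most $2$. Thus $\Omega(n)$ operations are needed, and their total cost is $\Omega(n\log n)$.
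\end{proof}

\end{document}
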